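\documentclass[twocolumn,amsmath,amssymb]{revtex4-2}
\begin{document}

\title{Exact Larkin-Ovchinnikov ground states between two walls and the sawtooth Casimir force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper solves the mean-field problem of a quasi-1D superconductor between hard walls in a Zeeman field, in the weak-coupling continuum limit. For every separation $L$, field and positive temperature, we prove that a complex condensate minimizing the free energy is, up to a phase, zero, a constant, or an elliptic function with equally spaced nodes. The Casimir force and its discontinuities follow exactly. Throughout the Larkin-Ovchinnikov phase and for large $L$, nodes enter one at a time and the force is a sawtooth that decays only as $1/L$, even at positive temperature. We obtain the positions and heights of its jumps explicitly.
\end{abstract}

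\maketitle

\section{Introduction}

Two walls placed in a quantum field change its spectrum and therefore exert a force on each other \cite{Casimir,Bordag}. The range of this Casimir force reflects the state of the medium. In one dimension it falls off as $L^{-2}$ for a massless field in its vacuum, and exponentially for a massive one. A Fermi surface makes it oscillate \cite{Fuchs}, and oscillations have also been found for quark matter in a chiral density wave \cite{Fujii}. When the fermions interact, the condensate responds to the walls and has to be determined together with the force \cite{Flachi17}.

A superconductor in a Zeeman field is an interesting case, because its condensate can develop nodes that host the unpaired spins. On the infinite line this Larkin-Ovchinnikov (LO) state \cite{LO} is described by an elliptic function, familiar also from the Peierls and Gross-Neveu models \cite{BGK,Machida,STU}. Belokolos and Krichever treated the Peierls problem by varying spectral data in place of the potential \cite{Belokolos,Krichever}, and exact results on the Gross-Neveu crystal at finite flavor number have recently appeared \cite{Benini}.

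Less is known at finite size. Flachi, Nitta, Takada and Yoshii \cite{Flachi24} solved the lattice Bogoliubov-de Gennes (BdG) equations numerically on intervals of about a hundred sites. They observed first-order transitions between states with different numbers of nodes, accompanied by jumps of the Casimir force. Similar transitions were seen numerically on a ring \cite{Yoshii}, and in a periodic box with a single-momentum ansatz \cite{Narayanan}. Such calculations compare a limited set of configurations at selected parameters. They leave open whether the true ground state has been found, how large the jumps are in general, and whether they survive when the temperature exceeds the level spacing.

In this paper we answer these questions in the continuum limit. We first show that at any finite size the global minimizer is elliptic (Theorem 1). The main step is a second-variation argument that works directly with the discrete spectrum and excludes every other configuration. We then derive an exact formula for the force, Eq.~(\ref{force}), and its large-distance law in the whole LO phase (Theorem 2). The elliptic profile and its bulk thermodynamics are taken from earlier work. To our knowledge, the finite-size minimization and the results on the force are new.

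\section{The model}

We consider spin-$1/2$ fermions on $0<x<L$, with contact attraction $g^2$, Zeeman energy $h\ge0$ and Dirichlet walls. This is the system discretized in Ref.~\cite{Flachi24}. At weak coupling one uses the Andreev approximation \cite{BarSagi} and writes the BdG spinor as $e^{ik_Fx}\Psi_+-e^{-ik_Fx}\Psi_-$. The two envelopes obey Dirac equations with opposite velocities, which we set to $\pm1$. The walls require the two terms to cancel at $x=0$ and $x=L$. As usual for open boundaries \cite{Fabrizio}, setting $\Psi(\pm x)=\Psi_\pm(x)$ unfolds the interval into a ring of length $\ell=2L$:
\begin{equation}
\begin{pmatrix}-i\partial_x&\Delta\\ \Delta^*&i\partial_x\end{pmatrix}\Psi=\lambda\Psi,\quad
\Psi(L)=e^{-i\theta}\Psi(-L).
\label{dirac}
\end{equation}
Here $\Delta(-x)=\Delta(x)$ and $\theta=2k_FL$. For real $\Delta$ this is the mean-field Gross-Neveu Hamiltonian, with $h$ as chemical potential. We allow every complex $\Delta\in L^2(0,L)$ and put $S=L^{-1}\int_0^L|\Delta|^2dx$.

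Let $D(z)$ be half the trace of the transfer matrix around the ring at energy $z$. The eigenvalues are the zeros of $D-\cos\theta$. It is standard \cite{Korotyaev,GK} that $D$ is a real entire function of exponential type, and that
\begin{align}
&D(z)\in[-1,1]\ \text{ only for real } z, \label{c1}\\
&\ln 2D(i\omega)=\ell\omega+LS/\omega+o(1/\omega),\quad\omega\to+\infty. \label{c2}
\end{align}
Moreover $D$ is even, because $(\psi_1,\psi_2)(x)\mapsto(-\psi_2^*,\psi_1^*)(-x)$ reverses $\lambda$ and preserves the boundary condition for every $\theta$. A \emph{gap} is a maximal real interval on which $|D|>1$.

Up to a constant, the free energy is $LS/g^2-T\sum_\lambda\ln\cosh[(\lambda-h)/2T]$. We factorize the hyperbolic cosine over the frequencies $\omega=\pi T,3\pi T,\dots$ and cut these off at $\Lambda$. With $z=h+i\omega$, the renormalized free energy is
\begin{align}
F={}&-LP_0+\lim_{\Lambda\to\infty}\Big\{\frac{LS}{g^2}\nonumber\\
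&-2T\sum_{\omega<\Lambda}\big[\ln|2D(z)-2\cos\theta|-\ell\omega\big]\Big\}.
\label{F}
\end{align}
Here $g^{-2}=\pi^{-1}\ln(2\Lambda/m)$, and $m$ is the bulk gap at $h=T=0$. The term $P_0=h^2/\pi+\pi T^2/3$ is the pressure of the normal gas, measured from its value at $h=T=0$. At $T=0$ one replaces $2T\sum_\omega$ by $\pi^{-1}\int_0^\infty d\omega$.

All our statements concern the functional (\ref{F}). It does not resolve structure on the scale $1/k_F$, such as the enhancement of the lattice condensate next to the walls. Its boundary condition also differs from the relativistic one of Ref.~\cite{Flachi17}, for which singular condensates were considered.

\section{Exact solutions}

For $0<a<b$, let $K$ and $E$ be the complete elliptic integrals of modulus $k=\sqrt{1-a^2/b^2}$. Set $k'=a/b$ and
\begin{gather}
\rho=b/K,\qquad c^2=b^2E/K,\nonumber\\
Y(z)=\sqrt{(z^2-a^2)(z^2-b^2)},
\end{gather}
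with $Y\sim z^2$ in the upper half plane. The function
\begin{equation}
\Delta_{a,b}(x)=bk^2\,\frac{{\rm sn}\,{\rm cn}}{{\rm dn}}\Big(bx+\frac K2,\,k\Big)
\label{ell}
\end{equation}
is even, has period $2/\rho$, and has nodes with density $\rho$. Its only gaps are $\pm(a,b)$. Its quasi-momentum $p$ and mean square are (Ref.~\cite{STU}, Sec.~2)
\begin{equation}
p'=\frac{z^2-c^2}{Y},\quad p(a)=\frac{\pi\rho}{2},\quad S=a^2+b^2-2c^2.
\label{pell}
\end{equation}
We include the limits $a=0$, the constant $\Delta=b$ with $\rho=c=0$, and $a=b$, the normal state.

\medskip\noindent\textbf{Theorem 1.} \emph{For all $T>0$, $L$, $h$ and $\theta$, the free energy (\ref{F}) has a minimizer. Up to a constant phase, every minimizer is zero, a constant, or $\Delta_{a,b}$ with $\rho L=n$ a positive integer. In the last case it has $n$ nodes, at $x=(j-\frac12)L/n$. At $T=0$, the infimum of $F$ equals its infimum over these same configurations.}
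\medskip

Since $F$ depends on $\Delta$ only through $D$, we minimize it over the class $\mathcal C$ of all even real entire functions of exponential type that satisfy (\ref{c1}) and (\ref{c2}) with some finite $S$. We will show that a minimizer exists, that it has at most one gap meeting $[0,\infty)$, and that it comes from one of the listed condensates.

\emph{Existence.} We use the quasi-momentum of Marchenko and Ostrovskii \cite{MO}. By (\ref{c1}), in the upper half plane $D=\cos\ell p$ with $p$ analytic and ${\rm Im}\,p>0$. The boundary value of ${\rm Im}\,p$ is $v(t)=\ell^{-1}{\rm arccosh}\max(|D(t)|,1)$. The Poisson representation and (\ref{c2}) give
\begin{equation}
p(z)=z+\frac1\pi\int\frac{v(t)\,dt}{t-z},\qquad \frac1\pi\int v\,dt=\frac S2 .
\label{herg}
\end{equation}
With $q=e^{i\ell p}$, Eq.~(\ref{F}) becomes
\begin{align}
F&=-LP_0+\frac{\ell}{\pi}\int U(t)v(t)\,dt+F_C,\label{split}\\
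U(t)&=\frac1\pi\Big[\ln\frac{4\pi T}{m}+{\rm Re}\,\psi\Big(\frac12+\frac{i(t-h)}{2\pi T}\Big)\Big],\\
F_C&=-2T\sum_{\omega}\sum_\pm\ln\big|1-e^{\pm i\theta}q(h+i\omega)\big|,
\end{align}
where $\psi$ is the digamma function. At $T=0$, $U=\pi^{-1}\ln(2|t-h|/m)$. Since $|q|\le e^{-\ell\omega}$, each logarithm in $F_C$ is bounded in modulus by the convex function $-\ln(1-e^{-\ell\omega})$. Comparing the sum with the integral gives
\begin{equation}
|F_C|\le \pi/(6L).
\label{FCbound}
\end{equation}

The zeros of $D$ are real, so by the Hadamard product $|D(t+i\omega)|$ increases with $\omega>0$. It is at most $\cosh\ell(\omega+S/2\omega)$ by (\ref{herg}). Choosing $\omega^2=S/2$ gives $v\le\sqrt{2S}$, and hence
\begin{equation}
\int Uv\,dt\ge\frac{\pi S}{2}-\sqrt{2S}\int(1-U)_+\,dt .
\label{coercive}
\end{equation}
The last integral is finite because $U\to\infty$ at infinity.

Along a minimizing sequence, $S$ and $\int U_+v$ are therefore bounded, and no weight of $v$ escapes to infinity. The bound $|D(z)|\le\cosh\ell(|{\rm Im}\,z|+1+S/2)$ allows us to extract a locally uniformly convergent subsequence. Along it $v$ converges in $L^1$, so the limit obeys (\ref{herg}) and lies in $\mathcal C$. It is a minimizer, by Fatou's lemma for $\int Uv$ and dominated convergence for $F_C$.

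\emph{An admissible variation.} Each gap is bounded and contains a critical point of $D$. Suppose that a minimizer has two such points $0\le c_1<c_2$. Define
\begin{equation}
r(z)=\frac{z}{(z^2-c_1^2)(z^2-c_2^2)},\qquad D_\epsilon=D+\epsilon\, rD'.
\end{equation}
The function $D_\epsilon$ is even, real, entire and of exponential type. It obeys (\ref{c2}) with the same $S$, because $rD'/D=O(\omega^{-3})$ at $z=i\omega$.

To check (\ref{c1}), take $\tau\in[-1,1]$. The zeros of $D-\tau$ are real, so $(D-\tau)/D'$ has positive imaginary part in the upper half plane. At each pole $c_*\in\{\pm c_1,\pm c_2\}$ of $r$ it has a simple pole, with residue of modulus at least $(|D(c_*)|-1)/|D''(c_*)|>0$. Its imaginary part thus exceeds a constant, independent of $\tau$, times $\sum_{c_*}{\rm Im}\,z/|z-c_*|^2$. This sum also bounds $|{\rm Im}\,r|$ up to a constant. For small $\epsilon$ of either sign,
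\[
(D_\epsilon-\tau)/D'=(D-\tau)/D'+\epsilon r
\]
therefore has no zero off the real axis, and $D_\epsilon\in\mathcal C$.

Let $\lambda$ run over the zeros of $D-\cos\theta$, with multiplicity. Since $\sum_\lambda(\lambda-c_*)^{-1}=0$, with symmetric summation, partial fractions give
\begin{equation}
A(z):=\frac{rD'}{D-\cos\theta}=\sum_\lambda\frac{r(\lambda)}{z-\lambda}.
\end{equation}
The change of the free energy is $-2T\sum_\omega\ln|1+\epsilon A|$. Put $x_\lambda=(\lambda-h)/2T$ and use $2T\sum_\omega{\rm Re}\,(z-\lambda)^{-1}=-\frac12\tanh x_\lambda$. The first two derivatives at $\epsilon=0$ are
\begin{align}
\dot F&=\frac12\sum_\lambda r(\lambda)\tanh x_\lambda,\\
\ddot F&=-\frac1{4T}\sum_{\lambda,\lambda'}r(\lambda)r(\lambda')\frac{\tanh x_\lambda-\tanh x_{\lambda'}}{x_\lambda-x_{\lambda'}}.
\end{align}
These sums converge absolutely. We will show that $\dot F=0$ forces $\ddot F<0$, which is impossible at a minimum.

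\emph{The sign of the second variation.} Write $y=\lambda/2T$, $\eta=h/2T$ and $\kappa=\cosh2\eta$, and define
\begin{equation}
G(\sigma)=\sum_{\lambda\ge0}\frac{r(\lambda)\sinh\sigma y}{\kappa+\cosh2y},\qquad 0\le\sigma\le2 .
\end{equation}
In sums over $\lambda\ge0$, a double zero at the origin is counted once. Pairing $\lambda$ with $-\lambda$ gives $\dot F=G(2)$ and
\[
\sum_\lambda\frac{r(\lambda)e^{\tau x_\lambda}}{\cosh x_\lambda}=2e^{-\tau\eta}\big[e^{\eta}G(1+\tau)-e^{-\eta}G(1-\tau)\big].
\]
Together with the identity
\[
\frac{\tanh x-\tanh x'}{x-x'}=\frac12\int_{-1}^1\frac{e^{\tau(x-x')}\,d\tau}{\cosh x\cosh x'},
\]
this yields
\begin{equation}
\ddot F=-\frac1T\int_0^2G(\sigma)\big[\kappa\,G(2-\sigma)-G(\sigma)\big]d\sigma .
\label{second}
\end{equation}
It is enough to prove that $0<G(\sigma)/G(2-\sigma)<\kappa$ for $0<\sigma<2$. We do so by counting signs, in the manner of Descartes' rule.

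Introduce the moments
\[
u_j=\sum_{\lambda\ge0}\frac{r(\lambda)\,y^{2j+1}}{\kappa+\cosh2y},\qquad \mu_j=\frac{2^{2j+1}u_j}{(2j+1)!}\quad(j\ge0),
\]
so that $G(2\xi)=\sum_{j\ge0}\mu_j\xi^{2j+1}$. If $c_1>0$ we also use $u_{-1}$. The relation $\sum_{\lambda\ge0}(\lambda^2-c_i^2)^{-1}=0$ holds for each $c_i>0$. It implies $\sum_{\lambda\ge0}r(\lambda)y=0$, and also $\sum_{\lambda\ge0}r(\lambda)/y=0$ if $c_1>0$. In these two sums, multiply and divide each term by $\kappa+\cosh2y$ and expand the numerator. Using $G(2)=0$, we obtain
\begin{align}
&\sum_{j\ge0}\mu_j=0,\qquad\sum_{j\ge0}j\mu_j=-\frac\kappa2\,\mu_0,\label{rule1}\\
&\sum_{j\ge0}\frac{\mu_j}{j+1}=-(\kappa+1)\,u_{-1}\qquad(c_1>0).\label{rule2}
\end{align}
For large $j$ we have $u_j>0$, since the positive terms with $\lambda>c_2$ dominate. We claim that the indices $j\ge0$ with $\mu_j\le0$ form an interval beginning at $j=0$.

Put $y_i=c_i/2T$. If $c_1=0$, then $u_{j+1}-y_2^2u_j$ is a sum of positive terms, and the claim follows.

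If $c_1>0$, then $d_j=u_{j+1}-y_1^2u_j$ obeys $d_{j+1}>y_2^2d_j$ for $j\ge-1$, for the same reason. The sequence $u_j/y_1^{2j}$ thus never decreases after it has increased, and $\{j\ge-1:u_j\le0\}$ is an interval $[j_1,j_2]$. By (\ref{rule1}) it contains some $j\ge0$. Suppose that $j_1>0$, so that $\mu_0>0$ and $u_{-1}>0$. Let $\alpha-\beta j$, with $\beta>0$, be the chord of the convex function $1/(j+1)$ through $j_1-\frac12$ and $j_2+\frac12$. Then every term of
\[
\sum_{j\ge0}\mu_j\Big[\frac1{j+1}-\alpha+\beta j\Big]
\]
is nonnegative. But by (\ref{rule1}) and (\ref{rule2}) the sum equals $-(\kappa+1)u_{-1}-\beta\kappa\mu_0/2<0$. This contradiction proves the claim.

It follows that the numbers $B_j=-\sum_{i\le j}\mu_i=\sum_{i>j}\mu_i$ are nonnegative and not all zero. The function $B(\xi)=\sum_jB_j\xi^{2j}$ is nondecreasing on $[0,1]$ and satisfies
\[
G(2\xi)=-\xi(1-\xi^2)B(\xi),\qquad B(1)=\frac\kappa2B(0),
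\]
where the second equality is (\ref{rule1}). In particular $B(0)>0$, and for $0<\xi<1$
\begin{equation}
0<\frac{G(2\xi)}{G(2-2\xi)}=\frac{(1+\xi)B(\xi)}{(2-\xi)B(1-\xi)}<\frac{2B(1)}{B(0)}=\kappa .
\end{equation}
Hence $\ddot F<0$, and a minimizer has at most one gap meeting $[0,\infty)$.

\emph{Identification of the condensate.} If there is no gap, then $v=0$ and $S=0$. Otherwise the gaps are $\pm(a,b)$ or $(-b,b)$. The function $p'^2=D'^2/[\ell^2(1-D^2)]$ is meromorphic, with at most simple poles. By (\ref{herg}) these lie at the gap edges, and $p'^2\to1$ at infinity. It has a double zero at the critical point in each gap, so $p'=(z^2-c^2)/Y$. For a central gap this is the quasi-momentum of the constant $b$. For $a>0$, the condition $v(a)=v(b)=0$ fixes $c$ as in (\ref{pell}), and $D(a)=\pm1$ requires $\rho L=n$. Thus $D$ belongs to the even, $\ell$-periodic potential $\Delta_{a,b}$, and the minimum over $\mathcal C$ is attained by a physical condensate.

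The complex $L^2$ potentials on the ring that share a given $D$ with finitely many gaps form a torus, whose dimension is the number of gaps \cite{GK}. For $a>0$, the potentials $e^{i\phi}\Delta_{a,b}(x+x_0)$ form a compact two-dimensional manifold inside this two-torus, so they fill it. Evenness leaves only $e^{i\phi}\Delta_{a,b}(x)$. For $a=0$ the torus is the circle $e^{i\phi}b$.

Finally, let $T\to0$. The function $U$ approaches its $T=0$ form with an $L^1$ error of order $T$. The summands of $F_C$ have the integrable bound given above, and they are equicontinuous for $\omega>0$ because $|p'|\le1+S/2\omega^2$. So $F$ converges to its $T=0$ value uniformly on sets of bounded $S$. The bound (\ref{coercive}) is uniform for small $T$, and the infima converge. This completes the proof of Theorem 1.

\section{Casimir force}

From now on $F(L)$ denotes the minimum free energy. The force is $f=-\partial F/\partial L$ at fixed $\theta$, and it is positive when it pushes the walls apart. At fixed $k_F$ one adds the Friedel term $-2k_F\partial_\theta F$, which will turn out to be exponentially small at large $L$ in the LO phase.

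The pair $(S,\rho)$ gives smooth coordinates on $0<a<b$. Indeed $S/\rho^2=K[(2-k^2)K-2E]$, and the bracket vanishes at $k=0$ and has derivative $k(E-k'^2K)/k'^2>0$. In these coordinates
\begin{equation}
\partial_Sp=-\frac{z}{2Y},\qquad \rho\,\partial_\rho p=(zp-Y)'.
\label{dp}
\end{equation}
To see the first relation, note that $p$ is real outside the gaps and ${\rm Re}\,p=\pm\pi\rho/2$ inside them. So $Y\partial_Sp$ extends to an entire function, which is fixed by $p=z-S/2z+O(z^{-3})$. The second follows from the scaling identity $zp'+2S\partial_Sp+\rho\partial_\rho p=p$. The first relation also holds for constants, where $p=\sqrt{z^2-S}$.

Let $T>0$, and write $D'/(D-\cos\theta)=-i\ell p'\Phi$, where
\[
\Phi=\frac{1-q^2}{1-2q\cos\theta+q^2}.
\]
Stationarity of (\ref{F}) in $S$ at fixed $n$ gives the finite-size gap equation
\begin{equation}
\lim_{\Lambda\to\infty}\Big[\frac1{g^2}+2T\sum_{\omega<\Lambda}{\rm Im}\,\frac{z\Phi}{Y}\Big]=0 .
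\label{gap}
\end{equation}
The ground state is therefore found by solving one real equation for each $n\ge0$ and comparing with the normal state.

Changing $L$ to $L'$ at fixed $n$ and $k$ replaces $D(z)$ by $D(zL'/L)$, and $LS$ by $L^2S/L'$. The corresponding force is
\[
P_0+\frac{S}{g^2}+4T\sum_{\omega<\Lambda}\big[{\rm Im}(zp'\Phi)-\omega\big].
\]
We eliminate $g^2$ with (\ref{gap}) and use $2zp'-Sz/Y=Y'$. The result is
\begin{equation}
f_{a,b}=P_0+2T\sum_\omega{\rm Im}\big[\Phi(z)Y'(z)-2z\big]_{z=h+i\omega}.
\label{force}
\end{equation}
It also covers the normal state, where $p=z$ and $Y'=2z$. In that state, for $\theta=\pi$ and $h,T\to0$, it reduces to the familiar value $-\pi/12L^2$.

Only finitely many $n$ compete when $L$ ranges over a compact interval. To see this, recall that $S$ is bounded and $|p-z|\le S/2\omega$. Hence $F_C$ differs from its normal-state value by $O(S)$, and a nonzero minimizer must have $U$ below a fixed constant somewhere in its gaps. This bounds $a$. It then bounds $b$, since $S/b^2\to1$ as $a/b\to0$, and so it bounds $n\le2Lb/\pi$.

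Thus $F(L)$ is the minimum of a compact family of smooth functions of $L$. By Danskin's theorem \cite{Danskin}, the right and left values of $f$ are the largest and smallest values of (\ref{force}) among the minimizers at $L$. Families with different $n$ meet only at $\Delta=0$. Any change of node number at nonzero amplitude is therefore first order, with coexisting minimizers, and the jump of the force is the difference of their values (\ref{force}). In particular, the force can only jump upward as $L$ grows.

We now turn to large separations and allow $T\ge0$. On the elliptic family $F=L\Omega+F_C$, with the bulk density
\begin{equation}
\Omega(a,b)=-P_0+\frac2\pi\int_a^bV(t)v(t)\,dt
\end{equation}
and $V(t)=U(t)+U(-t)$. The \emph{LO phase} is the set of $(h,T)$ for which $\Omega$ takes a value below its infimum over the homogeneous states $a=0$ and $a=b$. It is mapped out in Refs.~\cite{Machida,STU}. At $T=0$ it is the range $h>2m/\pi$, and the minimum lies at \cite{STU}
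\begin{equation}
b=\frac mk,\qquad h=\frac{2mE}{\pi k},\qquad \rho=\frac{m}{kK}.
\label{bulk0}
\end{equation}
We also need the two integrals
\begin{equation}
Q_a=\int_a^bV'\,\frac{b^2-t^2}{|Y|}\,dt,\quad Q_b=\int_a^bV'\,\frac{t^2-a^2}{|Y|}\,dt,
\end{equation}
which are principal values at $T=0$.

\medskip\noindent\textbf{Theorem 2.} \emph{At every point of the LO phase, $\Omega$ has a unique minimizer $(a,b)$, and $Q_a<0<Q_b$ there. Let $\rho_*$ be its node density and $P=-\Omega(a,b)$ the bulk pressure. For large $n$ there are lengths}
\begin{equation}
L_n=(n+\tfrac12)/\rho_*+O(1/n)
\label{Ln}
\end{equation}
\emph{such that for $L_{n-1}<L<L_n$ the minimizing elliptic state has $n$ nodes and}
\begin{equation}
f(L)-P=J\,\frac{n-\rho_*L}{L}+O(L^{-2}).
\label{saw}
\end{equation}
\emph{At $L_n$ the force jumps by $J/L_n+O(L_n^{-2})$, where $J>0$ is given by}
\begin{equation}
\frac1J=\frac{\pi\rho_*}{2(b^2-a^2)}\Big[\frac{b^2-c^2}{b^2Q_b}-\frac{c^2-a^2}{a^2Q_a}\Big].
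\label{J}
\end{equation}
\emph{The errors are uniform in $\theta$. At $T=0$, with $k$ fixed by (\ref{bulk0}),}
\begin{equation}
J=h\,\big(k'K/E\big)^2 .
\label{J0}
\end{equation}

The proof requires that the bulk minimum be unique and nondegenerate. We establish this first.

\emph{Derivatives of $\Omega$.} Taking imaginary parts in (\ref{dp}) and integrating by parts gives
\begin{equation}
\Omega_S=\frac1\pi\int_a^b\frac{V\,t\,dt}{|Y|},\qquad \Omega_\rho=\frac{2}{\pi\rho}\int_a^bV'W\,dt,
\label{dOmega}
\end{equation}
where $W=|Y|-tv$ and subscripts on $\Omega$ denote derivatives. In the gap, $W/|Y|$ equals $1-z(p-\pi\rho/2)/Y$. This function is real and bounded on the positive axis, so it is analytic in $z^2$ off the negative axis, and it vanishes at infinity. At $z=i\sqrt\tau$ its imaginary part is $-\pi\rho\sqrt\tau/2R$, with $R=\sqrt{(\tau+a^2)(\tau+b^2)}$. Cauchy's formula gives
\begin{equation}
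\frac{W(t)}{\rho}=\frac{|Y(t)|}{2}\int_0^\infty\frac{\sqrt\tau\,d\tau}{(t^2+\tau)R}>0 .
\label{W}
\end{equation}
We now differentiate (\ref{dOmega}). In $\Omega_S$ we substitute $t^2=a^2\cos^2\varphi+b^2\sin^2\varphi$, and in $\Omega_\rho$ we use (\ref{W}). This gives
\begin{align}
d\Omega_S&=\frac{Q_a\,da^2+Q_b\,db^2}{2\pi(b^2-a^2)},\label{H1}\\
d\Omega_\rho&=\frac2\pi\big(-I_aQ_a\,da^2+I_bQ_b\,db^2\big),\label{H2}
\end{align}
where $I_a=\frac14\int_0^\infty\sqrt\tau\,d\tau/[(\tau+a^2)R]>0$, and likewise $I_b$. An integration by parts shows that $I_a+I_b=1/2\rho$.

\emph{Signs of $Q_a$ and $Q_b$.} Let $T>0$ and use units $2\pi T=1$. Then $\pi V'(t)=\chi(t-h)+\chi(t+h)$, with
\[
\chi(x)=\frac i2\sum_{j\ge0}\Big[\frac1{(x+ij+\frac i2)^2}-\frac1{(x-ij-\frac i2)^2}\Big].
\]
For real $x\ne0$ one has ${\rm Im}\,\chi(x+\frac i2)=-1/2x^2$. Also $\chi\sim1/x$ at infinity in the strip $|{\rm Im}\,x|\le\frac12$.

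For $h>0$ we apply the argument principle to $V'$ in this strip, indenting the contour below the two double poles on the upper edge and above those on the lower edge. Along the upper edge ${\rm Im}\,V'<0$, so the argument changes by $-\pi$ from right to left, and each indentation adds $2\pi$. The lower edge contributes the same total of $3\pi$. Hence $V'$ has three zeros in the strip. Being odd, it has at most one positive zero, and it is positive for large $t$. For $h=0$ the same count leaves only the zero at the origin.

At any point where $\Omega_\rho=0$, the function $V'$ must therefore change sign once in $(a,b)$, from negative to positive. By (\ref{W}), $(t^2-a^2)/(|Y|W)$ is increasing in $t$ and $(b^2-t^2)/(|Y|W)$ is decreasing. Weighting $\int V'W\,dt=0$ with these two functions gives $Q_b>0$ and $Q_a<0$.

At $T=0$ we have $V'=2t/[\pi(t^2-h^2)]$, so $\Omega_\rho=0$ requires $a<h<b$. In that range $\Omega$ is analytic, and the principal value of $\int_a^bt\,dt/[(t^2-h^2)|Y|]$ vanishes. Hence $Q_b=-Q_a=1$.

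\emph{Uniqueness and nondegeneracy.} By (\ref{H2}), both partial derivatives of $\Omega_\rho$ are positive on its zero set. Along a path on which $a$ and $b$ increase, $\Omega_\rho$ can thus vanish only once, passing from negative to positive. Two distinct zeros must then be ordered as $a_2<a_1<b_1<b_2$. For each $a$ between $a_2$ and $a_1$ there is exactly one zero with $b$ between $b_1$ and $b_2$. These zeros form a smooth curve on which $b$ decreases with $a$, and by (\ref{H1}) $\Omega_S$ is strictly monotone along it. So $\Omega$ has at most one critical point with $0<a<b$. The determinant of (\ref{H1}) and (\ref{H2}) there is proportional to $Q_aQ_b(I_a+I_b)\ne0$.

Along a minimizing sequence for $\Omega$, Eq.~(\ref{coercive}) bounds $S$. In the LO phase $\inf\Omega<-P_0$, which bounds $a$ because $V>0$ at large $t$, and then $b$ is bounded as before. No limit point is homogeneous. Every minimizing sequence therefore converges to the unique critical point, whose Hessian is positive definite.

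\emph{Finite size.} The allowed densities $n/L$ come within $1/L$ of $\rho_*$. By Theorem 1 and (\ref{FCbound}), the elliptic minimizers at size $L$ form a minimizing sequence for $\Omega$, so they converge to $(a,b)$. Near that point ${\rm Im}\,p(h+i\omega)$ is bounded below by a positive constant as well as by $\omega$. For $T>0$ this holds because $\omega\ge\pi T$, and for $T=0$ because $h$ lies inside the gap. Consequently $F_C$ and its derivatives, including the one in $\theta$, are $O(e^{-\delta L})$ for some $\delta>0$.

Let $e(\rho)$ be the local minimum of $\Omega$ over $S$. It is smooth, with $e(\rho_*)=-P$, $e'(\rho_*)=0$ and $e''(\rho_*)>0$. By the implicit function theorem, the $n$-node branch has
\begin{align}
F_n(L)&=L\,e(n/L)+O(e^{-\delta L}),\\
f_n(L)&=(\rho e'-e)\big|_{\rho=n/L}+O(e^{-\delta L}),
\label{fn}
\end{align}
with a possibly smaller $\delta$. For $n/L$ near $\rho_*$, the difference
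\[
F_{n+1}-F_n=e'\big((n+\tfrac12)/L\big)+O(L^{-2})
\]
is strictly increasing in $n$. By (\ref{fn}) it is strictly decreasing in $L$. It thus vanishes at a single length $L_n$, which obeys (\ref{Ln}), and $n$ is optimal between $L_{n-1}$ and $L_n$. Expanding (\ref{fn}) about $\rho_*$ gives (\ref{saw}) and the jump, with $J=\rho_*e''(\rho_*)$.

To evaluate $J$, move along the curve $\Omega_S=0$. There $Q_a\,da^2=-Q_b\,db^2$, and (\ref{H2}) reduces to $\rho\,d\Omega_\rho=Q_b\,db^2/\pi$. The standard derivative of $K$ gives
\[
d\rho=\frac{\rho}{2(b^2-a^2)}\Big[\frac{c^2-a^2}{a^2}\,da^2+\frac{b^2-c^2}{b^2}\,db^2\Big].
\]
The ratio of the two expressions is (\ref{J}). At $T=0$ it becomes $J=2a^2b^2/(\pi\rho_*c^2)$. Since $h=2c^2/\pi\rho_*$ by (\ref{bulk0}), this is (\ref{J0}), and Theorem 2 is proved.

Equation (\ref{saw}) has a simple meaning. The crystal must fit an integer number of nodes between the walls. Just after a node has entered, it is compressed and pushes with an excess force $J/2L$. Just before the next one enters, it is stretched and pulls with the same strength. At $T=0$ the transition lines in the $L$--$h$ plane, of the kind computed in Ref.~\cite{Flachi24}, are given for large $n$ by
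\begin{equation}
mL=(n+\tfrac12)\,kK+O(1/n),\qquad h=\frac{2mE}{\pi k}.
\end{equation}
The jump coefficient $J$ vanishes at the threshold $h=2m/\pi$, where $k\to1$. In strong fields it approaches $h$, the value for a free level crossing the Fermi energy.

The contrast with the normal state appears at $T>0$. There Eq.~(\ref{force}) gives a smooth force whose oscillations are damped as $e^{-2\pi TL}$. In the LO phase the jumps remain sharp and of order $1/L$ even when $TL\gg1$.

\section{Conclusions}

In this paper we have determined the mean-field equilibrium states of a spin-polarized quasi-1D superconductor between hard walls, at every size, field and positive temperature, without assuming a form for the condensate. They are homogeneous or elliptic, and the force on the walls is given by Eq.~(\ref{force}). In the continuum limit this proves the node-changing transitions and force jumps observed in Ref.~\cite{Flachi24}. It also shows that the jumps recur at all large separations throughout the LO phase, with the positions (\ref{Ln}) and the heights fixed by (\ref{J}).

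We have not proved that the lattice model converges to the functional (\ref{F}), for which we relied on the standard Andreev approximation. At exactly $T=0$ we have determined the minimum energy and the force, but have not excluded further minimizers of equal energy. Beyond mean field, thermal fluctuations will round the jumps in a single finite wire. The width of this rounding, and the extension to walls that produce a singular condensate \cite{Flachi17}, remain to be studied.

\end{document}
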